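\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccat}{\mathcal{C}}
\newcommand{\Ggroup}{\mathcal{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\image}{\mathsf{im}\,}
\newcommand{\ee}{\varepsilon}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\title{Bottleneck Stability by Schreier Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of McCleary and Patel that persistence
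diagrams of constructible modules in a skeletally small abelian category are
bottleneck stable. The matching is given by a single formula.
\end{abstract}

\section{Introduction}

A persistence diagram lists the times at which the features of a growing space
are born and die. Bottleneck stability says that a small change in the input
moves these times only a little. Cohen-Steiner, Edelsbrunner, and Harer proved
it for the sublevel sets of a function \cite{CEH}, and Chazal et al.\ turned it
into a statement about interleaved persistence modules of vector spaces
\cite{CCGGO,CdSGO}. Patel defined diagrams for constructible modules in any
skeletally small abelian category, with multiplicities in the Grothendieck
group \cite{Patel}. McCleary and Patel then proved bottleneck stability for
these diagrams \cite{MP}. Their proof joins the two modules by a path of Kan
extensions, establishes a box lemma, uses it to match the diagrams of nearby
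modules, and finishes with compactness and the triangle inequality.

Over a field there are several other proofs. Bauer and Lesnick compose the
matchings induced by an epimorphism and a monomorphism \cite{BL}, Bjerkevik
applies Hall's marriage theorem \cite{Bj}, G\"ulen and McCleary use Rota's
theorem on Galois connections \cite{GM}, and Asashiba and Patel compare
projective resolutions \cite{AP}. The closest to ours is the recent proof of
Moy \cite{Moy}. He decomposes both modules into interval modules, sorts one
barcode by birth and the other by death, reduces the matrix of an interleaving
morphism, and reads off a matching from the pivots. In an abelian category
there is no such matrix. Already the inclusion
$\Z/2\Z \hookrightarrow \Z/4\Z$ is not a direct sum of interval modules.

Our proof uses one operation, Schreier's refinement $U * V$ of a filtration $U$
by a filtration $V$ \cite{Schreier,Zassenhaus}, three times. We write the two
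modules as quotients $B/D$ and $B'/D'$ of filtrations of one object. The
successive quotients of $B * D$ give the first diagram, those of $D' * B'$ give
the second, and those of
\[
(B * D) * (D' * B')
\]
give the matching. The bound on its norm comes down to two inclusions of
subobjects; see Lemma~\ref{lem:crossing}. There is no interpolation, box lemma,
compactness, or composition of matchings. Nor is there an interval
decomposition or a matrix reduction, so the argument has few prerequisites even
over a field. Short intervals and infinite intervals are treated along with all
the others. We assume only elementary facts about subobjects in an abelian
category.

The ingredients have precedents. Sorting one side by birth and the other by
death is the idea behind Moy's proof, and our last refinement is a basis-free
counterpart of his pivots. Over a field, Lesnick showed that interleaved
modules have a common presentation \cite{Lesnick}; see also \cite{BjL,AP}.
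Computing a diagram from the intersections $B_p \cap D_q$ is the method of
birth-death functions \cite{MPedit,GM}. It goes back to work of Ghrist and
Henselman-Petrusek, who study generalized diagrams through lattices of
subobjects \cite{GH}. What we add is the formula above and the observation that
it proves stability in every skeletally small abelian category.

\section{Persistence Modules}

Throughout, $\Ccat$ is a skeletally small abelian category. We write
$\bar\R := \R \cup \{\infty\}$ and put $\infty + \ee := \infty$. A
\define{grid} is a finite subset of $\bar\R$ that contains $\infty$. Our
definitions of modules, diagrams, and distances follow \cite{MP}.

\begin{defn}
A \define{persistence module} is a functor $\F : (\R,\leq) \to \Ccat$. It is
\define{constructible} if there is a grid $S$ such that $\F(t) = 0$ for
$t < \min S$, and $\F(t \leq t')$ is an isomorphism whenever $(t,t']$ misses
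$S$. Any larger grid then has the same property.
\end{defn}

\begin{defn}
For $\ee \geq 0$, preorder $\R \times \{0,1\}$ by declaring
$(t,i) \leq (t',j)$ when $t + \ee|i-j| \leq t'$. An
\define{$\ee$-interleaving} of $\F$ and $\G$ is a functor $\Phi$ from this
preordered set to $\Ccat$ with $\Phi(\cdot,0) \cong \F$ and
$\Phi(\cdot,1) \cong \G$. The \define{interleaving distance} $d_I(\F,\G)$ is
the infimum of those $\ee$ for which one exists, with
$\inf\emptyset = \infty$.
\end{defn}

Our first task is to replace the morphisms of an interleaving by inclusions.

\begin{defn}
A \define{filtration} $U$ of an object $X$ is an increasing family of
subobjects $U_i \subseteq X$, indexed by a finite totally ordered set, whose
last member is $X$. We write $U_{<i}$ for the member at the index preceding
$i$, and $U_{<i} := 0$ if $i$ is the first index.
\end{defn}

A filtration $U$ indexed by a grid $T$ extends to $\bar\R$ as a step function:
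$U_t := U_p$ for the largest $p \in T$ with $p \leq t$, and $U_t := 0$ if there
is no such $p$. Thus $U_t \subseteq U_{<p}$ whenever $t < p$ and $p \in T$. Two
such filtrations $U, U'$ of $X$ are \define{$\ee$-close} if
$U_t \subseteq U'_{t+\ee}$ and $U'_t \subseteq U_{t+\ee}$ for all $t$.

\begin{defn}
A \define{presentation} of $\F$ is a pair $(B,D)$ of filtrations of an object,
indexed by the same grid, such that $D_t \subseteq B_t$ and
$\F(t) \cong B_t/D_t$ naturally in $t \in \R$.
\end{defn}

One should think of $B_t$ as what has been born by time $t$ and of $D_t$ as
what has died.

\begin{prop}[Common Presentation]
\label{prop:presentation}
Let $\F$ and $\G$ be constructible and $\ee$-interleaved. Then they have
presentations $(B,D)$ and $(B',D')$, on the same object and the same grid, such
that $B, B'$ are $\ee$-close and $D, D'$ are $\ee$-close.
\end{prop}

\begin{proof}
Let $\Phi$ be an $\ee$-interleaving and $S$ a grid for both modules. With $u$
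ranging over the finite set $(S \cap \R) \times \{0,1\}$, and for any
$v \in \R \times \{0,1\}$, put
\[
X := \bigoplus_{u} \Phi(u), \qquad
X_v := \bigoplus_{u \leq v} \Phi(u) \subseteq X.
\]
Let $\pi_v : X_v \to \Phi(v)$ have components $\Phi(u \leq v)$. By
constructibility, either $\Phi(v) = 0$ or one of these components is an
isomorphism, so $\pi_v$ is an epimorphism. If $v \leq w$, then
$X_v \subseteq X_w$, and $\pi_w$ restricts on $X_v$ to
$\Phi(v \leq w) \circ \pi_v$. Hence $\ker\pi_v \subseteq \ker\pi_w$, and
$\Phi(v) \cong X_v/\ker\pi_v$ naturally in $v$. For $t \in \R$ set
\[
B_t := X_{(t,0)}, \qquad D_t := \ker\pi_{(t,0)}, \qquad
B'_t := X_{(t,1)}, \qquad D'_t := \ker\pi_{(t,1)},
\]
and let all four equal $X$ at $t = \infty$.

These are step functions on the grid $T := S \cup (S+\ee)$. Indeed, they vanish
below $\min T$; and if $(t,t']$ misses $T$, then $X_{(t,i)} = X_{(t',i)}$ and
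$\Phi\big((t,i) \leq (t',i)\big)$ is an isomorphism, so the kernels agree as
well. Closeness follows from $(t,i) \leq (t+\ee,1-i)$.
\end{proof}

\section{Persistence Diagrams}

Let $\Ggroup$ be an abelian group with a translation invariant preorder
$\preceq$. Let $\Dgm$ be the set of intervals $[p,q)$ with $p \leq q$ in
$\bar\R$, each identified with its pair of endpoints. The intervals $[p,p)$
form the \define{diagonal} $\Delta$. For a grid $T$, the intervals with both
endpoints in $T$ form the subset $\Dgm(T)$.

\begin{defn}
A \define{persistence diagram} is a finitely supported map
$\Dgm \to \Ggroup$. A \define{matching} of two diagrams $Y$ and $Y'$ is a
finitely supported map $\gamma : \Dgm \times \Dgm \to \Ggroup$ with
$\gamma \succeq 0$ such that
\[
\sum_{J} \gamma(I,J) = Y(I) \ \text{ for } I \notin \Delta,
\qquad
\sum_{I} \gamma(I,J) = Y'(J) \ \text{ for } J \notin \Delta.
\]
Its \define{norm} $\|\gamma\|$ is the infimum of all $\ee \geq 0$ such that
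$|p-p'| \leq \ee$ and $|q-q'| \leq \ee$ whenever
$\gamma\big([p,q),[p',q')\big) \neq 0$. The \define{bottleneck distance}
$d_B(Y,Y')$ is the infimum of the norms of all matchings.
\end{defn}

\begin{rmk}
As usual, $|\infty - t| = \infty$ for real $t$ and $|\infty-\infty| = 0$.
Without the latter convention, stability would fail even for two equal modules.
The condition $\gamma \succeq 0$ is not written into the definition in the
arXiv version of \cite{MP}. Imposing it can only increase $d_B$, so our theorem
covers both definitions. If signs are allowed, the distance degenerates
\cite[Example~5.15]{GM}.
\end{rmk}

\section{Diagram of a Module}

The multiplicities in the diagram of a module lie in the following group.

\begin{defn}
The \define{Grothendieck group} $\Ggroup(\Ccat)$ is the abelian group generated
by the isomorphism classes $[M]$ of objects of $\Ccat$, subject to
$[M] = [L] + [M/L]$ for every subobject $L \subseteq M$. We write $x \preceq y$
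if $y - x$ is the class of an object.
\end{defn}

\begin{ex}
For finite dimensional vector spaces, $\Ggroup(\Ccat)$ is $\Z$ with its usual
order. In general $\preceq$ need not be antisymmetric. For finitely generated
modules over $R = \Z[\sqrt{-5}]$, the nonprincipal ideal
$P = (2,1+\sqrt{-5})$ has $[P] \neq [R]$, although $2R \subseteq P \subseteq R$
gives $[R] \preceq [P] \preceq [R]$. This causes no difficulty below, since we
never deduce an equality from two inequalities.
\end{ex}

\begin{defn}
Let $\F$ be constructible. Its \define{rank function} assigns to each
$[a,c) \notin \Delta$ the class
$d\F\big([a,c)\big) := [\image \F(a \leq b)]$, where $b < c$ is sufficiently
close to $c$ (sufficiently large, if $c = \infty$). Its \define{persistence
diagram} $\tilde\F$ is the M\"obius inversion of $d\F$, that is, the finitely
supported map with
\begin{equation}
\label{eq:mobius}
d\F(I) = \sum_{J \supseteq I} \tilde\F(J) \qquad \text{for all } I \notin \Delta.
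\end{equation}
\end{defn}

Matchings ignore the values of a diagram on $\Delta$, so we take them to be
zero. Equation~\eqref{eq:mobius} determines all other values: if two solutions
differed, it would fail for one of them at a maximal interval where they
differ. We will exhibit the solution using the next construction.

\begin{defn}
Let $U$ and $V$ be filtrations of $X$. The \define{refinement} of $U$ by $V$ is
\[
(U*V)_{(i,j)} := U_{<i} + (U_i \cap V_j),
\]
where the pairs $(i,j)$ are ordered lexicographically, first by $i$ and then by
$j$. For fixed $i$, these subobjects contain $U_{<i}$ and increase to $U_i$. So
$U*V$ is a filtration of $X$, and
\[
(U*V)_{<(i,j)} = U_{<i} + (U_i \cap V_{<j}).
\]
We denote the classes of its successive quotients by
\[
\langle U,V\rangle_{i,j} :=
\big[\, (U*V)_{(i,j)} \,/\, (U*V)_{<(i,j)} \,\big] \succeq 0.
\]
\end{defn}

The following lemma is the Schreier--Zassenhaus theorem, read in the
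Grothendieck group.

\begin{lem}[Refinement]
\label{lem:refinement}
Let $U$ and $V$ be filtrations of $X$.
\begin{itemize}
\item[(a)] $\langle U,V\rangle_{i,j}
= [U_i \cap V_j] - [U_{<i} \cap V_j] - [U_i \cap V_{<j}] + [U_{<i} \cap V_{<j}]
= \langle V,U\rangle_{j,i}$.
\item[(b)] $\sum_j \langle U,V\rangle_{i,j} = [U_i/U_{<i}]$ and
$\sum_i \langle U,V\rangle_{i,j} = [V_j/V_{<j}]$.
\item[(c)] If $U_i \cap V_j \subseteq U_{<i} + V_{<j}$, then
$(U*V)_{(i,j)} = (U*V)_{<(i,j)}$, and so $\langle U,V\rangle_{i,j} = 0$.
\end{itemize}
\end{lem}

\begin{proof}
For subobjects $L, M$ of $X$, the isomorphism $(L+M)/L \cong M/(L \cap M)$
gives $[L+M] = [L] + [M] - [L \cap M]$. Apply this to $(U*V)_{(i,j)}$ and to
$(U*V)_{<(i,j)}$ and subtract. The result is the four-term expression in (a),
which is symmetric in $U$ and $V$. Its sums over $j$ and over $i$ telescope,
which proves (b). Under the hypothesis of (c), the modular law gives
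\[
U_i \cap V_j \subseteq U_i \cap (U_{<i} + V_{<j})
= U_{<i} + (U_i \cap V_{<j}) = (U*V)_{<(i,j)}. \qedhere
\]
\end{proof}

\begin{prop}
\label{prop:diagram}
Let $(B,D)$ be a presentation of $\F$ on a grid $T$. Then $\tilde\F$ is
supported in $\Dgm(T)$, and
$\tilde\F\big([p,q)\big) = \langle B,D\rangle_{p,q}$ for all $p < q$ in $T$.
\end{prop}

\begin{proof}
For real $a \leq b$, the image of $B_a/D_a \to B_b/D_b$ is isomorphic to
$B_a/(B_a \cap D_b)$. Telescoping Lemma~\ref{lem:refinement}(a) over
$p, q \in T$ gives
\[
\sum_{p \leq a,\ q > b} \langle B,D\rangle_{p,q}
= [B_a \cap D_\infty] - [B_a \cap D_b] = [\image \F(a \leq b)].
\]
For $b$ sufficiently close to $c$ from below, this is
Equation~\eqref{eq:mobius} at $I = [a,c)$.
\end{proof}

\section{Stability}

Suppose $(B,D)$ and $(B',D')$ are presentations on the same object. By
Proposition~\ref{prop:diagram}, the quotients of $B*D$ give the first diagram.
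By symmetry, the second diagram may be read from either $B'*D'$ or $D'*B'$.
Lemma~\ref{lem:refinement}(b) pairs up the quotients in both cases, but the
choice matters.

\begin{ex}
Let $X$ be a vector space over $\mathsf{k}$ with basis $e,f$. Let $B$ and $B'$
jump at time $0$ to $\mathsf{k}e$ and $\mathsf{k}(e+f)$, respectively, and at
time $1$ to $X$. Let $D = D'$ jump at time $10$ to $\mathsf{k}f$ and at time
$20$ to $X$. Then $B$ and $B'$ are $1$-close, and both diagrams consist of
$[0,20)$ and $[1,10)$. Refining $B*D$ by $B'*D'$ pairs $[0,20)$ with $[1,10)$,
which moves a death by $10$. Refining it by $D'*B'$ pairs each interval with
itself.
\end{ex}

The second choice always works.

\begin{lem}[Crossing Lemma]
\label{lem:crossing}
Let $B, D, B', D'$ be any filtrations of $X$ on a grid $T$ such that $B$ and
$B'$ are $\ee$-close. If
$\langle B*D,\, D'*B'\rangle_{(p,q),(q',p')} \neq 0$, then $|p-p'| \leq \ee$.
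\end{lem}

\begin{proof}
Put $U := B*D$, $V := D'*B'$, $i := (p,q)$, and $j := (q',p')$. Then
$B_{<p} \subseteq U_{<i} \subseteq U_i \subseteq B_p$, and
\[
V_j = D'_{<q'} + (D'_{q'} \cap B'_{p'}), \qquad
V_{<j} = D'_{<q'} + (D'_{q'} \cap B'_{<p'}).
\]
If $p' + \ee < p$, then $B'_{p'} \subseteq B_{p'+\ee} \subseteq B_{<p}$, so
\[
V_j \subseteq B_{<p} + D'_{<q'} \subseteq U_{<i} + V_{<j}.
\]
If $p + \ee < p'$, then $B_p \subseteq B'_{p+\ee} \subseteq B'_{<p'}$, so
\[
U_i \cap V_j \subseteq B'_{<p'} \cap D'_{q'} \subseteq V_{<j}.
\]
In both cases $\langle U,V\rangle_{i,j} = 0$ by Lemma~\ref{lem:refinement}(c).
\end{proof}

\begin{thm}[Bottleneck Stability \cite{MP}]
Let $\F$ and $\G$ be constructible persistence modules in a skeletally small
abelian category $\Ccat$. If they are $\ee$-interleaved, then $\tilde\F$ and
$\tilde\G$ have a matching of norm at most $\ee$. Consequently
$d_B(\tilde\F,\tilde\G) \leq d_I(\F,\G)$.
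\end{thm}

\begin{proof}
Take the presentations $(B,D)$ and $(B',D')$ of
Proposition~\ref{prop:presentation}, on the grid $T$. Put $U := B*D$ and
$V := D'*B'$. On $\Dgm(T) \times \Dgm(T)$ define
\begin{equation}
\label{eq:matching}
\gamma\big([p,q),[p',q')\big) := \langle U,V\rangle_{(p,q),(q',p')} \succeq 0,
\end{equation}
and let $\gamma$ be zero elsewhere.

The indices left out of \eqref{eq:matching} contribute nothing. If $q < p$,
then $D_q \subseteq B_q \subseteq B_{<p}$, so $U_{(p,q)} = U_{<(p,q)}$ by
Lemma~\ref{lem:refinement}(c). In the same way, $V_{(q',p')} = V_{<(q',p')}$ if
$q' < p'$. In either case $\langle U,V\rangle_{(p,q),(q',p')} = 0$, again by
(c). Therefore Lemma~\ref{lem:refinement}(a),(b) and
Proposition~\ref{prop:diagram} give, for $p < q$ and $p' < q'$ in $T$,
\begin{align*}
\sum_J \gamma\big([p,q),J\big)
&= \big[U_{(p,q)}/U_{<(p,q)}\big]
 = \langle B,D\rangle_{p,q} = \tilde\F\big([p,q)\big), \\
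\sum_I \gamma\big(I,[p',q')\big)
&= \big[V_{(q',p')}/V_{<(q',p')}\big]
 = \langle B',D'\rangle_{p',q'} = \tilde\G\big([p',q')\big).
\end{align*}
Both diagrams vanish outside $\Dgm(T)$, so $\gamma$ is a matching.

Suppose the class in \eqref{eq:matching} is nonzero. Lemma~\ref{lem:crossing}
gives $|p-p'| \leq \ee$. By Lemma~\ref{lem:refinement}(a), the same class
equals $\langle D'*B',\, B*D\rangle_{(q',p'),(p,q)}$. Since $D'$ and $D$ are
$\ee$-close, Lemma~\ref{lem:crossing} applies with $(D',B',D,B)$ in place of
$(B,D,B',D')$ and gives $|q'-q| \leq \ee$. Hence $\|\gamma\| \leq \ee$. Taking
the infimum over $\ee$ proves the last assertion.
\end{proof}

\end{document}
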